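\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\real}{\mathbb{R}}
\newcommand{\natu}{\mathbb{N}}
\newcommand{\ftwo}{\mathbb{F}_2}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\bsnu}{\boldsymbol{\nu}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\bsone}{\boldsymbol{1}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\wal}{\mathrm{wal}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\hmu}{\hat\mu_{m,\infty}}

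\begin{document}
\title{Quantile intervals from randomized nets are valid for all Gevrey
integrands and can fail beyond them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Order statistics of independently randomized digital net estimates form a
confidence interval whose coverage depends on how close the integral is to
being a median of the estimate. Pan proved that this median bias vanishes for
a class of smooth integrands with nondegenerate Walsh coefficients, at the
rate $O((\log n)^{-1/2})$ when the generating matrices are completely random.
We obtain the rate $O(n^{-c})$ for every nonconstant Gevrey integrand, analytic
ones included, and for randomizations that include linearly scrambled Sobol'
nets. At the same rate, the whole error distribution approaches that of a sum of
independent symmetric terms, and this leads to a universal limit law. The
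smoothness requirement is sharp: every log-convex bound on the derivatives
that is not of Gevrey type admits an integrand whose coverage tends to zero
along a subsequence.
\end{abstract}

\section{Introduction}

Randomized quasi-Monte Carlo (QMC) estimates
$\mu=\int_{[0,1]^s}f(\bsx)\rd\bsx$ by the average $\hat\mu$ of $f$ over $n$
evenly spread random points. We study base-2 digital nets \cite{DP} with
$n=2^m$ points, randomized by linear maps such as those of Matou\v{s}ek
\cite{Mat}. For smooth $f$ these estimates are usually much more accurate than
their variance suggests, because the variance comes from rare outliers. The
median of several replicates converges super-polynomially for analytic
integrands \cite{PO1,PO2} and adapts to finite smoothness \cite{PanAuto}. See
\cite{GLT,YZP} for related randomizations.

It is then natural to report an interval between two order statistics of the
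replicates. Such an interval needs neither a growing number of replicates, as
in \cite{NT}, nor known bounds on $f$, as in \cite{JHOS}. Its coverage is
determined by the median bias of $\hat\mu$, a principle developed for general
estimators in \cite{KBW}. Nearly symmetric errors were seen in the experiments
of \cite{LNOT}, and their skewness was bounded in \cite{POskew}.

The closest earlier work, and the only coverage theorem for these QMC intervals
that we know of, is due to Pan \cite{Pan}. He proves
\begin{equation}\label{eqn:pan}
\Pr(\hat\mu<\mu)+\tfrac12\Pr(\hat\mu=\mu)\to\tfrac12
\end{equation}
for integrands whose derivatives grow at most factorially and whose Walsh
coefficients nearly attain their upper bounds on a positive proportion of
indices. The latter condition excludes all polynomials, and it is checked there
for examples whose derivatives never change sign. For completely random
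generating matrices his rate is $O(m^{-1/2})$ \cite[Theorem 7]{Pan}, although
his one-dimensional experiment suggests exponential decay in $m$. For random
linear scrambling he gives no rate and assumes rank conditions of every order
\cite[Theorem 10]{Pan}. These are verified there for most random generating
matrices, but not for those of Sobol'.

We remove the nondegeneracy condition and the higher-order rank conditions, and
we prove the exponential rate. Call $f\in C^\infty([0,1]^s)$ a \textbf{Gevrey
function} if, for some $\alpha,\beta\ge1$, its partial derivatives satisfy
\begin{equation}\label{eqn:gevrey}
\|f^{\bsnu}\|_\infty\le\alpha^{|\bsnu|+1}(|\bsnu|!)^\beta
\quad\text{for every multi-index }\bsnu,
\end{equation}
where $|\bsnu|=\nu_1+\dots+\nu_s$. The case $\beta=1$ already contains all
functions analytic on $[0,1]^s$. It also contains the integrands of
\cite[Theorems 7 and 10]{Pan}, since
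$\|g\|_\infty\le\sum_{\bsnu\in\{0,1\}^s}\|g^{\bsnu}\|_1$. Here is a short form
of our main result, which Theorems~\ref{thm:finite} and~\ref{thm:general} give
in full.

\begin{theorem}\label{thm:short}
There is a constant $c>0$ depending only on $s$ with the following property.
Let $f$ be a nonconstant Gevrey function. Let $\hmu$ come from a complete random
design, or from random linear scrambling of a digital $(t,m,s)$-net with
nonsingular generating matrices and $t=o(m)$. Then for all large $m$,
$$\tfrac12-n^{-c}\le\Pr(\hmu<\mu)\le\Pr(\hmu\le\mu)\le\tfrac12+n^{-c}.$$
\end{theorem}

Quantile intervals therefore have their nominal coverage up to $O(n^{-c})$
(Corollary~\ref{cor:cover}). We also address three questions from
\cite[Section 6]{Pan}. The first is whether the terms in the Walsh expansion of
the error may be treated as independent. Theorem~\ref{thm:general} shows that
they may, at a cost of $n^{-c}$ in Kolmogorov distance. The second asks for the
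limiting distribution, which Theorem~\ref{thm:limit} provides. The third is
whether \eqref{eqn:pan} extends to finitely differentiable integrands.
Theorem~\ref{thm:fail} shows that it does not even extend to
$C^\infty([0,1]^s)$, and that \eqref{eqn:gevrey} is the exact threshold among
log-convex bounds on the derivatives.

Our proof keeps the three-step plan of \cite{Pan}: make the leading part of the
error symmetric, bound the remainder, and show that the leading part is rarely
small. The main change is that the leading part consists of the largest Walsh
coefficients, wherever they lie. We show that the index set of these
coefficients always has few additive relations, and that a fixed proportion of
it lies on long chains along which the coefficients decay geometrically.

Section~\ref{sec:back} fixes notation and gives two-sided estimates of Walsh
coefficients. Section~\ref{sec:main} carries out the three steps and proves the
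main results. Section~\ref{sec:limit} derives the limit law,
Section~\ref{sec:fail} constructs the counterexamples, and
Section~\ref{sec:disc} lists what remains open. Two counting arguments are
placed in the appendices.

\section{Background and notation}\label{sec:back}

We write $\natu=\{1,2,\dots\}$, $\natu_0=\natu\cup\{0\}$,
$\natu_*^s=\natu_0^s\setminus\{\bszero\}$ and $1{:}s=\{1,\dots,s\}$. Always
$n=2^m$, and $d_{TV}$ is the total variation distance. For $q$ a power of $2$,
let $\cp_q$ be the space of functions that agree, on each dyadic cube of side
$1/q$, with a polynomial of degree at most $q$ in each variable. Such functions
are differentiated cube by cube.

\subsection{Digital nets and randomization}

Let $\vec i\in\ftwo^m$ hold the binary digits of $i\in\{0,\dots,n-1\}$. The
$j$-th coordinate of the point $\bsx_i$ has the digit sequence
$C_j\vec i+\vec D_j$, where $C_j\in\ftwo^{\infty\times m}$ is random. The shifts
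$\vec D_1,\dots,\vec D_s$ have independent uniform entries and are independent
of the matrices, so each $\bsx_i$ is uniform on $[0,1]^s$. We put
$$\hmu=\frac1n\sum_{i=0}^{n-1}f(\bsx_i),\qquad X_m=\hmu-\mu,$$
and write $\hat\mu_{m,E}$ for the estimate that keeps only $E$ digits of each
coordinate.

In a \textbf{complete random design}, all entries of all $C_j$ are independent
and uniform. In \textbf{random linear scrambling}, $C_j=M_j\mathcal C_j$ for
fixed $\mathcal C_j\in\ftwo^{m\times m}$ and independent uniform unit
lower-triangular $M_j\in\ftwo^{\infty\times m}$. Following \cite{Pan}, a scheme
has \textbf{marginal order} at most $d$ if the rows $C_j(\ell,:)$ with $\ell>dm$
are uniform, independent of each other and independent of the remaining rows.
We may take $d=0$ for complete random designs, and $d=1$ for linear scrambling
of nonsingular $\mathcal C_j$.

\subsection{Fourier-Walsh decomposition}

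A \textbf{pattern} is a finite subset of $1{:}s\times\natu$, and $\ell$ is the
\textbf{level} of the element $(j,\ell)$. We identify $\bsk\in\natu_0^s$ with the
pattern of those $(j,\ell)$ for which $2^{\ell-1}$ occurs in the binary
expansion of $k_j$. The symmetric difference $\oplus$ makes the patterns a
vector space over $\ftwo$. The Walsh function $\wal_{\bsk}(\bsx)$ is $-1$ raised
to the sum, over $(j,\ell)\in\bsk$, of the $\ell$-th digit of $x_j$. We write
$\hat f(\bsk)=\int f\,\wal_{\bsk}$ and
$$Z(\bsk)=\bsone\Big\{\sum_{(j,\ell)\in\bsk}C_j(\ell,:)=\bszero\Big\},\qquad
S(\bsk)=(-1)^{\sum_{(j,\ell)\in\bsk}\vec D_j(\ell)}.$$
For $f\in L^2$ we have, as in \cite[Theorem 1]{PO2},
\begin{equation}\label{eqn:decomp}
X_m=\sum_{\bsk\in\natu_*^s}Z(\bsk)S(\bsk)\hat f(\bsk),
\end{equation}
an orthogonal series converging in mean square. (For any scheme, the identity
is immediate for a Walsh function, and both sides are $L^2$-continuous in $f$.)
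The signs $S(\bsk)$ of linearly independent indices are independent and uniform.

The \textbf{one-way rank deficiency} of \cite{Pan} is
$$R_{m,1}=m+\log_2\sup_{\bsk\ne\bszero}\Pr(Z(\bsk)=1).$$
It is nonnegative when the marginal order is finite, and zero for complete
random designs. For linear scrambling of a $(t,m,s)$-net with nonsingular
matrices, $R_{m,1}\le t+s$ by \cite[Corollary 1]{PO2}. Sobol' matrices are
nonsingular and have $t$ bounded in $m$.

We compare $X_m$ with the symmetric random variable
$$Y_m=\sum_{\bsk\in\natu_*^s}Z'(\bsk)S'(\bsk)\hat f(\bsk),$$
where the $Z'(\bsk)$ are Bernoulli with mean $1/n$, the $S'(\bsk)$ are uniform
signs, and all of them are independent. Finally, $a_1(f)\ge a_2(f)\ge\cdots$
denotes the decreasing rearrangement of $|\hat f(\bsk)|$, $\bsk\in\natu_*^s$.
Note that $|a_i(f)-a_i(p)|\le\|f-p\|_2$.

\subsection{Notations involving patterns}

For a pattern $\tau$, let $\|\tau\|_0$ be its number of elements and
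$\|\tau\|_1$ the sum of their levels. Its \textbf{type}
$\bsnu(\tau)\in\natu_0^s$ counts its elements in each coordinate $j$. Since
$\|\tau\|_1\ge\sum_j\nu_j(\tau)^2/2$,
\begin{equation}\label{eqn:01}
\|\tau\|_0^2\le2s\|\tau\|_1.
\end{equation}
Let $Q_N=\{\tau\mid\|\tau\|_1\le N\}$, the empty pattern included.

\begin{lemma}\label{lem:count}
For $N\ge1$ we have $|Q_N|\le\exp(2\sqrt{sN})$. For $b>0$, at most
$(e^2sN/b^2)^b$ patterns in $Q_N$ have exactly $b$ elements. If $b\le\sqrt{sN}$,
the same bound holds for those with at most $b$ elements.
\end{lemma}
\begin{proof}
For $y,z>0$,
$\sum_\tau z^{\|\tau\|_0}e^{-y\|\tau\|_1}=\prod_{\ell\ge1}(1+ze^{-y\ell})^s\le e^{sz/y}$.
Take $(y,z)=(\sqrt{s/N},1)$ for the first claim and $(y,z)=(b/N,b^2/(sN))$ for
the others.
\end{proof}

Given $\ell_0\in\natu_0$, let $U$ be the set of patterns with no level above
$\ell_0$, and let $G=|U|=2^{s\ell_0}$. Every index can be written uniquely as
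$$[\bsu,\tau]=\bsu\cup\{(j,\ell_0+\ell)\mid(j,\ell)\in\tau\}$$
with $\bsu\in U$ and $\tau$ a pattern.

\subsection{Bounds on Walsh coefficients}

The upper bound in the next lemma is a version of those in \cite{SY,Yos}. The
lower bound is our substitute for a nondegeneracy assumption.

\begin{lemma}\label{lem:walsh}
Suppose that on each dyadic cube $I$ of side $2^{-\ell_0}$, $g$ agrees with a
function that is smooth on $\bar I$. Let
$\phi(\tau)=2^{-(\ell_0+1)\|\tau\|_0-\|\tau\|_1}$. Then for each $I$ and $\tau$,
$$G^{-1}\phi(\tau)\inf_I|g^{\bsnu(\tau)}|\le\max_{\bsu\in U}|\hat g[\bsu,\tau]|
\le\phi(\tau)\|g^{\bsnu(\tau)}\|_\infty.$$
\end{lemma}
\begin{proof}
Average $g\,\wal_{[\bszero,\tau]}$ over the digits in $[\bszero,\tau]$, keeping
the other digits fixed. The result is $(-1/2)^{\|\tau\|_0}$ times an iterated
difference of $g$ with steps $2^{-\ell_0-\ell}$, $(j,\ell)\in\tau$, taken inside
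one cube. Hence the mean of $g\,\wal_{[\bszero,\tau]}$ over $I$ equals
$\pm\phi(\tau)g^{\bsnu(\tau)}(\xi)$ for some $\xi\in\bar I$. Each
$\hat g[\bsu,\tau]$ is a signed average of these means, which gives the upper
bound. Since $G\bsone_I=\sum_{\bsu\in U}\pm\wal_{\bsu}$, each mean is a signed
sum of the $G$ numbers $\hat g[\bsu,\tau]$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:tanh}
Write $\tanh z=\sum_{h\ge1}t_hz^h$, so that $|t_h|\le1$. If $p\in\cp_q$,
$\ell>\log_2q$ and $(j,\ell)\notin\bsk$, then
$$\hat p(\bsk\cup\{(j,\ell)\})=-\sum_{h=1}^qt_h2^{-(\ell+1)h}\,
\widehat{\partial_j^hp}(\bsk).$$
\end{lemma}
\begin{proof}
Let $g(\bsx)=\bsone_I(\bsx)e^{\bsz\cdot\bsx}$ for a dyadic cube $I$ of side
$1/q$. This is a product of functions of single digits. The digit $(j,\ell)$
contributes the factor $(1+e^{2^{-\ell}z_j})/2$ to $\hat g(\bsk)$ and
$(1-e^{2^{-\ell}z_j})/2$ to $\hat g(\bsk\cup\{(j,\ell)\})$. So the second
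coefficient is $-\tanh(2^{-\ell-1}z_j)$ times the first. Comparing Taylor
coefficients at $\bsz=\bszero$ proves the claim for $\bsone_I$ times a monomial,
and linearity does the rest.
\end{proof}

\section{Proof of main results}\label{sec:main}

Fix a scheme of marginal order at most $d$. Up to the end of the proof of
Theorem~\ref{thm:finite}, constants $C$ and the meaning of ``large $m$'' depend
only on $s$ and $d$.

We approximate $f$ by some $p\in\cp_q$. Let $K\subset\natu_*^s$, with $|K|\ge n$,
index the $|K|$ largest values of $|\hat p(\bsk)|$, ties being broken
arbitrarily. Assume that $T=a_{|K|}(p)$ is positive. Define
\begin{align*}
\SUM_1&=\sum_{\bsk\in K}Z(\bsk)S(\bsk)\hat p(\bsk),&\SUM_2&=X_m-\SUM_1,\\
\SUM'_1&=\sum_{\bsk\in K}Z'(\bsk)S'(\bsk)\hat p(\bsk),&\SUM'_2&=Y_m-\SUM'_1.
\end{align*}
With $|K|$ a small multiple of $mn$, we bound each of the following by a
negative power of $n$.
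\begin{itemize}
\item \textbf{Step 1}: the distance $d_{TV}(\SUM_1,\SUM'_1)$.
\item \textbf{Step 2}: the probability that $|\SUM_2|$ or $|\SUM'_2|$ exceeds $nT$.
\item \textbf{Step 3}: the probability that $\SUM'_1$ falls in a given interval
of length $n^2T$.
\end{itemize}

All three steps rely on enclosing $K$ in a set of regular shape. Take
$\ell_0=\lceil\log_2(4sq^3)\rceil$, so that $(q+1)^s\le G\le(8sq^3)^s$, and put
$$b_{\bsnu}=2^{-(\ell_0+1)|\bsnu|}\|p^{\bsnu}\|_\infty,\qquad
w(\tau)=b_{\bsnu(\tau)}2^{-\|\tau\|_1},\qquad \ce(t)=\{\tau\mid w(\tau)\ge t\}.$$
Markov's inequality for polynomials \cite[Chapter 4]{DL}, applied on intervals
of length $1/q$, gives $\|\partial_jg\|_\infty\le2q^3\|g\|_\infty$ for
$g\in\cp_q$. This has two consequences. First, $b_{\bsnu}$ is nonincreasing in
each $\nu_j$. Second, $|p^{\bsnu}|\ge\|p^{\bsnu}\|_\infty/2$ on some dyadic cube
of side $2^{-\ell_0}$. Lemma~\ref{lem:walsh} now yields
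\begin{equation}\label{eqn:env}
\frac{w(\tau)}{2G}\le\max_{\bsu\in U}|\hat p[\bsu,\tau]|\le w(\tau).
\end{equation}
In particular, $[\bsu,\tau]\in K$ implies $\tau\in\ce(T)$.

\begin{lemma}\label{lem:double}
For every $i\in\natu_0$, $|\ce(2^{-i}T)|\le C2^iG|K|$.
\end{lemma}
\begin{proof}
By \eqref{eqn:env}, each $\tau\in\ce(4GT)$ has $[\bsu,\tau]\in K\cup\{\bszero\}$
for some $\bsu$. So $|\ce(4GT)|\le|K|+1$. Consider the operation that lowers the
level of the lexicographically first element of a pattern by one, deleting the
element if its level reaches zero. It at least doubles $w$. Apply it
$x=i+s\ell_0+2$ times to $\tau\in\ce(2^{-i}T)$, stopping if the pattern becomes
empty. The result lies in $\ce(4GT)\cup\{\emptyset\}$. The deleted elements, at
their original levels, form a pattern in $Q_x$. This pattern and the result
determine $\tau$, because all remaining operations acted on the first surviving
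element. Hence $|\ce(2^{-i}T)|\le|Q_x|(|K|+2)$, and $|Q_x|\le C2^x$ by
Lemma~\ref{lem:count}.
\end{proof}

Define the \textbf{slice} $\Sigma(\bsnu,N)=\{\tau\in Q_N\mid\bsnu(\tau)=\bsnu\}$,
and let $\Sigma^\downarrow(\bsnu,N)=\{\tau\in Q_N\mid\bsnu(\tau)\le\bsnu\}$, the
order being componentwise. For a given slice and a parameter $A$, we write
$$\rho=|\bsnu|,\qquad W=\lceil A\sqrt N\rceil,$$
and call an element \textbf{high} if its level exceeds $W$.

\begin{lemma}\label{lem:slice}
Let $A\ge200\sqrt s$. There are $\eta,c_1\in(0,1/4]$ and $\Lambda_A\ge1$,
depending only on $s$ and $A$, such that the following holds for every nonempty
slice $\Sigma=\Sigma(\bsnu,N)$ with $\bsnu\ne\bszero$. Call $\tau\in\Sigma$
\textbf{typical} if it has at least $\eta\rho$ high elements.
\begin{enumerate}
\item[(a)] If $\sqrt N\ge\Lambda_A\rho$, at most $|\Sigma|^{7/8}$ patterns in
$\Sigma$ have fewer than $\rho/4$ high elements.
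\item[(b)] At most $3|\Sigma|^{-c_1}|\Sigma^\downarrow(\bsnu,N)|$ patterns in
$\Sigma$ are not typical.
\item[(c)] At most $3|\Sigma|^{3-c_1}$ quadruples of typical patterns satisfy
$\tau_1\oplus\tau_2\oplus\tau_3\oplus\tau_4=\emptyset$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:slice} contains the proof. From now on $A=200(d+1)\sqrt s$,
the constants $\eta,c_1$ are those of the lemma, and $\gamma=c_1/8$.

The set $\ce(T)$ is the disjoint union of the slices $\Sigma(\bsnu,N_{\bsnu})$
with $b_{\bsnu}\ge T$, where $N_{\bsnu}=\lfloor\log_2(b_{\bsnu}/T)\rfloor$. There
are at most $G$ of them, and the monotonicity of $b_{\bsnu}$ gives
$\Sigma^\downarrow(\bsnu,N_{\bsnu})\subseteq\ce(T)$. Call such a slice
\textbf{large} if it has at least $\sqrt n$ members. By Lemma~\ref{lem:count}, a
large slice satisfies
\begin{equation}\label{eqn:W}
\sqrt{sN}\ge m/6\quad\text{and hence}\quad W\ge8(d+1)m.
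\end{equation}
Let $\mathcal B\subseteq\ce(T)$ consist of all members of the slices that are not
large, together with the atypical members of the large ones. Let
$K_0=\{[\bsu,\tau]\in K\mid\tau\in\mathcal B\}$. Lemmas~\ref{lem:double}
and~\ref{lem:slice}(b) give
\begin{equation}\label{eqn:bad}
|K_0|\le G|\mathcal B|\le G^2\big(\sqrt n+3n^{-c_1/2}|\ce(T)|\big)
\le CG^3n^{-4\gamma}|K|.
\end{equation}
The lemmas below hold for any $|K|\ge n$. The theorems of Steps 1--3 assume
\begin{equation}\label{eqn:standing}
|K|=Ln\ \text{ with }L=\lfloor\gamma m/40\rfloor,\qquad G\le n^{\gamma/10},
\qquad\Gamma:=2^{R_{m,1}}\le n^{\gamma/4}.
\end{equation}

\subsection{Proof of Step 1}

Let $\pi$ be the linear map that deletes from an index all elements of level at
most $dm$.

\begin{lemma}\label{lem:additive}
If $G\le n^{\gamma/10}$ and $m$ is large, then
\begin{enumerate}
\item[(a)] $|K_0|\le n^{-\gamma}|K|$;
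\item[(b)] each fiber of $\pi$ contains at most $n^{-\gamma}|K|$ members of $K$;
\item[(c)] for each $j\ge1$, at most $n^{-\gamma}|K|^{j-1}$ ordered $j$-tuples of
distinct members of $K$ sum to $\bszero$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eqn:bad}. For $\bsk=[\bsu,\tau]\in K$, let $\tau^-$
consist of the elements of $\tau$ of level at most $dm$. Then $\tau^-\in\ce(T)$,
and \eqref{eqn:W} forces $\tau^-\in\mathcal B$. As $\bsk$ is determined by
$\pi(\bsk)$, $\bsu$ and $\tau^-$, a fiber has at most $G|\mathcal B|$ members in
$K$. So (b) also follows from \eqref{eqn:bad}.

In (c) we may assume $j\ge3$. We use the standard link between additive energy
and the $L^4$ norm \cite[Chapter 4]{TV}. For $V\subseteq K$ let
$F_V=\sum_{\bsk\in V}\wal_{\bsk}$. Then $\|F_V\|_4^4$ counts the quadruples in
$V$ with sum $\bszero$, and so $\|F_{K_0}\|_4^4\le|K_0||K|^2$. Split
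$K\setminus K_0$ into at most $G^2$ classes according to $\bsu$ and
$\bsnu(\tau)$. By Lemmas~\ref{lem:slice}(c) and~\ref{lem:double}, each class $V$
has $\|F_V\|_4^4\le Cn^{-4\gamma}(G|K|)^3$. The triangle inequality gives
$\|F_K\|_4^4\le CG^{11}n^{-4\gamma}|K|^3$. The number of $j$-tuples with sum
$\bszero$ is therefore
$$\int F_K^j\le|K|^{j-3}\|F_K\|_2\|F_K\|_4^2\le CG^{11/2}n^{-2\gamma}|K|^{j-1}
\le n^{-\gamma}|K|^{j-1}.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:step1}
Under \eqref{eqn:standing}, $d_{TV}(\SUM_1,\SUM'_1)\le6n^{-\gamma/2}$ for large $m$.
\end{theorem}
\begin{proof}
The argument is a Poisson-type approximation by inclusion--exclusion. Let
$\cv=\{\bsk\in K\mid Z(\bsk)=1\}$ and $\cv'=\{\bsk\in K\mid Z'(\bsk)=1\}$. Call
$V\subseteq K$ \emph{free} if the family $(\pi(\bsk))_{\bsk\in V}$ is linearly
independent. For free $V$, the event $V\subseteq\cv$ has probability $n^{-|V|}$,
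even conditionally on the first $dm$ rows of the matrices.

Call $V$ \emph{critical} if it is not free but $V\setminus\{\bsk\}$ is free for
some $\bsk\in V$. Then some $V_0\subseteq V$ containing $\bsk$ has a sum $\bsz$
with $\pi(\bsz)=\bszero$. The event $V\subseteq\cv$ is the intersection of
$\{V\setminus\{\bsk\}\subseteq\cv\}$ with $\{Z(\bsz)=1\}$, and the latter depends
only on the first $dm$ rows. Thus
$$\Pr(V\subseteq\cv)=n^{1-|V|}\Pr(Z(\bsz)=1)
\le n^{-|V|}\big(\Gamma+n\bsone\{\bsz=\bszero\}\big).$$
By Lemma~\ref{lem:additive}, at most $n^{-\gamma}|K|^j/j!$ sets $V_0$ of size $j$
have $\pi(\bsz)=\bszero$, and at most $n^{-\gamma}|K|^{j-1}/j!$ have
$\bsz=\bszero$. Summing over $j$ and $i=|V\setminus V_0|$,
\begin{align}
\sum_{V\text{ critical}}3^{|V|}\Pr(V\subseteq\cv)
&\le n^{-\gamma}\Big(\Gamma+\frac1L\Big)\sum_{i,j\ge0}\frac{(3L)^{i+j}}{i!\,j!}
\nonumber\\
&\le2\Gamma n^{-\gamma}e^{6L}\le2n^{-\gamma/2}=:\xi.\label{eqn:critical}
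\end{align}
The same bound holds for $\cv'$, as $\Pr(V\subseteq\cv')=n^{-|V|}$ and
$\Gamma\ge1$.

For free $V_1$ let $\epsilon(V_1)=\Pr(V_1\subseteq\cv,\ \cv\text{ not free})$. On
this event, adding members of $\cv$ to $V_1$ one at a time eventually produces a
critical set. Since $\sum_{V_1\subseteq V}2^{|V_1|}=3^{|V|}$, inequality
\eqref{eqn:critical} gives $\sum_{V_1\text{ free}}2^{|V_1|}\epsilon(V_1)\le\xi$.
For free $V$, take expectations in
$$\bsone\{\cv=V\}=\bsone\{\cv\text{ free}\}
\sum_{V\subseteq V_1\subseteq\cv}(-1)^{|V_1\setminus V|}$$
to obtain
$$\Pr(\cv=V)=\sum_{V_1\supseteq V,\ V_1\text{ free}}(-1)^{|V_1\setminus V|}
\big(n^{-|V_1|}-\epsilon(V_1)\big).$$
All of this applies to $\cv'$ too. Subtracting the two formulas,
$$\sum_{V\text{ free}}|\Pr(\cv=V)-\Pr(\cv'=V)|\le2\xi.$$
Moreover $\Pr(\cv\text{ not free})=\epsilon(\emptyset)\le\xi$. So $\cv$ and $\cv'$
can be coupled to be equal and free with probability at least $1-3\xi$. A free
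set is linearly independent, so on this event the signs can be coupled as well.
\end{proof}

\subsection{Proof of Step 2}

\begin{theorem}\label{thm:step2}
Assume \eqref{eqn:standing} and $\|f-p\|_2\le T$. For large $m$, both
$\Pr(|\SUM_2|>nT)$ and $\Pr(|\SUM'_2|>nT)$ are at most $1/n$.
\end{theorem}
\begin{proof}
Nonzero indices outside $K$ have $|\hat p(\bsk)|\le T$. By \eqref{eqn:env} and
Lemma~\ref{lem:double},
$$\sum_{\bsk\in\natu_*^s\setminus K}\hat p(\bsk)^2
\le\sum_{i\ge1}4^{1-i}T^2G|\ce(2^{-i}T)|\le CG^2|K|T^2.$$
Now $\SUM_2$ is the part of the series \eqref{eqn:decomp} for $p$ outside $K$,
plus the whole series for $f-p$. By orthogonality,
$$(\e\,\SUM_2^2)^{1/2}\le(C\Gamma G^2L)^{1/2}T+\|f-p\|_2\le\sqrt n\,T/2$$
for large $m$, and likewise for $\SUM'_2$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Proof of Step 3}

We study how $\hat p$ changes when one element of the index moves. A
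\textbf{line} is a triple $(\bsu,\sigma,j)$, where $\bsu\in U$, $\sigma$ is a
pattern and $j\in1{:}s$. Its points are
$$\bsk_i=[\bsu,\sigma\cup\{(j,i)\}]\quad\text{for }i\in\natu
\text{ with }(j,i)\notin\sigma.$$
The patterns $\sigma\cup\{(j,i)\}$ share one type $\bsnu$. The line is
\textbf{active} if $\ce(T)$ has a large slice of this type and $\bsk_i\in K$ for
some $i>W$. We write $\ell^*$ for the largest such $i$, and $N,\rho,W$ for the
parameters of the slice. An index $[\bsu,\tau]$ lies on exactly $\|\tau\|_0$
lines.

On an active line, Lemmas~\ref{lem:tanh} and~\ref{lem:walsh} and the
monotonicity of $b_{\bsnu}$ give
\begin{equation}\label{eqn:line}
\hat p(\bsk_i)=\sum_{h=1}^qv_h2^{-hi},\qquad
|v_h|\le b_{\bsnu}2^{-\|\sigma\|_1}\le2^{N-\|\sigma\|_1+1}T,
\end{equation}
with $v_h$ independent of $i$. To control cancellation in this sum we borrow the
maximal term and the central index from Wiman--Valiron theory \cite{Hay}. For
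integers $i$, let $\Psi(i)=\max_h|v_h|2^{-hi}$, and let $h(i)$ be the least $h$
attaining the maximum. Then $\Psi(i-1)\ge2\Psi(i)$, and $h(i)$ is nonincreasing
in $i$. Call $i$ \textbf{stable} if $h(i-3)=h(i+3)$.

\begin{lemma}\label{lem:line}
Every active line has the following properties.
\begin{enumerate}
\item[(a)] $h(i)\le(N-\|\sigma\|_1+1)/i$ for $1\le i<\ell^*$.
\item[(b)] $\frac57\Psi(i)\le|\hat p(\bsk_i)|\le\frac97\Psi(i)$ for each point
$\bsk_i$ with $i$ stable.
\item[(c)] The line contains a set of at least $\ell^*/20$ points of $K$, called
its \textbf{chain}, on which $|\hat p|\ge n^2T$ and any two values of $|\hat p|$
differ by a factor greater than $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T\le|\hat p(\bsk_{\ell^*})|\le\sum_h2^{-h}\Psi(\ell^*-1)$, so
$\Psi(i)\ge2^{\ell^*-1-i}T$ for $i<\ell^*$. On the other hand
$\Psi(i)\le2^{N-\|\sigma\|_1+1-h(i)i}T$ by \eqref{eqn:line}. This proves (a).

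If $i$ is stable, the term with index $h(i)$ is maximal at both $i-3$ and $i+3$.
Hence $|v_h|2^{-hi}\le8^{-|h-h(i)|}\Psi(i)$ for all $h$, which proves (b).

For (c), consider the multiples $i$ of $6$ with
$[i-3,i+3]\subseteq[\ell^*/4,3\ell^*/4]$. There are at least $\ell^*/12-2$ of
them. Each unstable one accounts for a separate drop of $h(\cdot)$, so by (a) at
most $8N/\ell^*\le8\ell^*/A^2$ are unstable. By \eqref{eqn:01}, at most
$\rho\le\sqrt{2s}\,\ell^*/A$ have $(j,i)\in\sigma$. As $\ell^*>A\ge200\sqrt s$, at
least $\ell^*/20$ values of $i$ remain. For these, (b) and \eqref{eqn:W} give
$$|\hat p(\bsk_i)|\ge\tfrac57\,2^{\ell^*/4+2}T\ge n^2T>T,$$
so $\bsk_i\in K$. Two of these values differ by a factor of at least
$2^6\cdot5/9$.
\end{proof}

For $\bsk\in K$, let $\omega(\bsk)$ be the sum of $1/\rho$ over the active lines
whose chain contains $\bsk$. Then $0\le\omega(\bsk)\le1$, and
\begin{equation}\label{eqn:mass}
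\frac1{20}\sum_{\text{active lines}}\frac{\ell^*}\rho
\le\sum_{\bsk\in K}\omega(\bsk)\le|K|.
\end{equation}

\begin{theorem}\label{thm:step3}
Under \eqref{eqn:standing} and for large $m$, every interval $I$ of length $n^2T$
satisfies $\Pr(\SUM'_1\in I)\le\exp(-\eta L/480)$.
\end{theorem}
\begin{proof}
Each member of $K\setminus K_0$ occurs as a point $\bsk_i$ with $i>W$ on at least
$\eta\rho$ active lines. An active line has at most $\ell^*$ points in $K$. Hence
$\sum\ell^*/\rho\ge\eta|K\setminus K_0|\ge\eta|K|/2$, and
$\sum_{\bsk}\omega(\bsk)\ge\eta|K|/40$ by \eqref{eqn:mass}.

For integers $y$, let
$$H_y=\{\bsk\in K\mid\omega(\bsk)>0,\ 2^y\le|\hat p(\bsk)|<2^{y+1}\},\qquad
\lambda_y=\frac1n\sum_{\bsk\in H_y}\omega(\bsk).$$
A chain meets $H_y$ at most once, and $\ell^*\ge8m$. So \eqref{eqn:mass} gives
$n\lambda_y\le\sum1/\rho\le20|K|/(8m)$, and $\lambda_y\le1$. Say that $H_y$ is hit
if $Z'(\bsk)=1$ for some $\bsk\in H_y$. Since $|H_y|\ge n\lambda_y$, this happens
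with probability at least $1-e^{-\lambda_y}\ge\lambda_y/2$, independently for
different $y$.

Choose a residue class of $y$ modulo $3$ on which $\sum\lambda_y\ge\eta L/120$,
and let $J$ count the sets $H_y$ in this class that are hit. Condition on all
$Z'(\bsk)$, pick one index with $Z'(\bsk)=1$ from each of these $J$ sets, and
condition on the signs of all other indices. The $J$ chosen coefficients have
absolute value at least $n^2T$, and successive ones differ by a factor of at
least $4$. Their $2^J$ signed sums are thus at least $\frac43n^2T$ apart, and at
most one of them puts $\SUM'_1$ in $I$. With $y$ ranging over the chosen class,
$$\Pr(\SUM'_1\in I)\le\e\,2^{-J}\le\prod_y(1-\lambda_y/4)\le\exp(-\eta L/480).
\qedhere$$
\end{proof}

\subsection{Main results}

The three steps combine into a finite-sample bound whose constants do not depend
on the integrand.

\begin{theorem}\label{thm:finite}
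There are $c>0$ and $m_0$, depending only on $s$ and $d$, such that the following
holds for $m\ge m_0$. Let the scheme have marginal order at most $d$ and
$R_{m,1}\le cm$. Let $f\in L^2$ satisfy
\begin{equation}\label{eqn:cone}
\|f-p\|_2<\tfrac12a_{mn}(f)\quad\text{for some }p\in\cp_q\text{ with }q\le n^c.
\end{equation}
Then for every $t\in\real$,
\begin{equation}\label{eqn:main}
\Pr(X_m\le t)-n^{-c}\le\Pr(Y_m<t)\le\Pr(Y_m\le t)\le\Pr(X_m<t)+n^{-c}.
\end{equation}
\end{theorem}
\begin{proof}
Take $c\le\gamma/(60s)$ and $|K|=Ln$, so that \eqref{eqn:standing} holds for large
$m$. By \eqref{eqn:cone}, $T\ge a_{mn}(p)>a_{mn}(f)/2>\|f-p\|_2$. So
Theorems~\ref{thm:step1}--\ref{thm:step3} apply. With
$\delta=6n^{-\gamma/2}+\exp(-\eta L/480)$ they give
\begin{align*}
\Pr(X_m\le t)&\le\Pr(\SUM_1\le t+nT)+1/n\\
&\le\Pr(\SUM'_1<t-nT)+\delta+1/n\le\Pr(Y_m<t)+\delta+2/n.
\end{align*}
In the same way,
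\begin{align*}
\Pr(Y_m\le t)&\le\Pr(\SUM'_1\le t+nT)+1/n\\
&\le\Pr(\SUM_1<t-nT)+\delta+1/n\le\Pr(X_m<t)+\delta+2/n.
\end{align*}
After decreasing $c$, we have $\delta+2/n\le n^{-c}$ for large $m$.
\end{proof}

Condition \eqref{eqn:cone} looks like a nondegeneracy assumption, but for Gevrey
functions it holds automatically.

\begin{lemma}\label{lem:gevrey}
Let $f\in C^\infty([0,1]^s)$ be nonconstant. Then $a_i(f)>0$ for all $i$. If $f$
is not a polynomial, then for each $\varepsilon>0$ we have
$a_i(f)\ge2^{-i^\varepsilon}$ for large $i$. If $f$ is a Gevrey function, then for
each $c>0$ condition \eqref{eqn:cone} holds for large $m$.
\end{lemma}
\begin{proof}
Suppose $f^{\bsnu}\not\equiv0$ and $\rho=|\bsnu|\ge1$. Choose $\ell_0$ so that
$|f^{\bsnu}|$ is bounded away from zero on some dyadic cube of side $2^{-\ell_0}$.
Let $H=\rho\lceil i^{1/\rho}\rceil$. There are
$\prod_j\binom H{\nu_j}\ge(H/\rho)^\rho\ge i$ patterns of type $\bsnu$ with no
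level above $H$. Applying Lemma~\ref{lem:walsh} to each gives
$a_i(f)\ge c'2^{-\rho H}$, with $c'>0$ independent of $i$. We can always take
$\rho=1$, and $\rho$ can be arbitrarily large if $f$ is not a polynomial. This
proves the first two claims.

If $f$ is a polynomial, \eqref{eqn:cone} holds with $p=f$. Otherwise, let $q$ be
the largest power of $2$ not exceeding $n^c$, and let
$k=\lfloor q^{1/(2\beta)}\rfloor$. On each dyadic cube of side $1/q$, let $p$ be
the Taylor polynomial of $f$ of total degree $k-1$ at the center. By
\eqref{eqn:gevrey},
$\|f-p\|_\infty\le\alpha(s\alpha k^\beta/q)^k\le\alpha2^{-k}$ for large $m$. Now use
the second claim with $\varepsilon<c/(2\beta)$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $f$ be a nonconstant Gevrey function, and let the schemes have marginal order
at most $d$ and $R_{m,1}=o(m)$. With $c=c(s,d)$ from Theorem~\ref{thm:finite}, for
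all large $m$,
$$\sup_{t\in\real}|\Pr(\hmu-\mu\le t)-\Pr(Y_m\le t)|\le n^{-c},$$
and both $\Pr(\hmu<\mu)$ and $\Pr(\hmu\le\mu)$ lie within $n^{-c}$ of $1/2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:gevrey}, \eqref{eqn:main} holds for large $m$. This gives the
first claim. For the second, take $t=0$ and note that
$\Pr(Y_m<0)\le1/2\le\Pr(Y_m\le0)$ by symmetry.
\end{proof}

Theorem~\ref{thm:short} is the case $d=1$, together with the bound
$R_{m,1}\le t+s$.

\begin{corollary}\label{cor:cover}
Under the assumptions of Theorem~\ref{thm:general}, let
$\hmu^{(1)}\le\dots\le\hmu^{(r)}$ be the order statistics of $r$ independent
replicates. For large $m$ and all $1\le\ell<u\le r$,
$$\Big|\Pr\big(\mu\in[\hmu^{(\ell)},\hmu^{(u)}]\big)
-2^{-r}\sum_{j=\ell}^{u-1}\binom rj\Big|\le2rn^{-c}.$$
\end{corollary}
\begin{proof}
The interval misses $\mu$ exactly when fewer than $\ell$ replicates are at most
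$\mu$, or at least $u$ replicates are below $\mu$. These events are disjoint. Each
of the two counts is within total variation distance $rn^{-c}$ of
$\operatorname{Bin}(r,1/2)$.
\end{proof}

\begin{remark}\label{rmk:lower}
In Theorem~\ref{thm:finite}, and in the first claim of Theorem~\ref{thm:general},
no rate better than $n^{-2}$ is possible. In a complete random design any three of
the $n$ points are independent, so
$$n^{-2}\int(f-\mu)^3=\e X_m^3
=\int_0^{2\|f\|_\infty}3t^2\big(\Pr(X_m>t)-\Pr(X_m<-t)\big)\rd t.$$
The Kolmogorov distance from $X_m$ to any symmetric variable is thus at least
$n^{-2}|\int(f-\mu)^3|/(16\|f\|_\infty^3)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:general} and Corollary~\ref{cor:cover} also hold for
$\hat\mu_{m,E}$ if $2^{-E}\sum_j\|\partial_jf\|_\infty\le a_{mn}(f)$. Truncation
then adds at most $2T$ to $|\SUM_2|$, which the proof of Theorem~\ref{thm:step2}
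absorbs. By Lemma~\ref{lem:gevrey}, $E\ge n^\varepsilon$ suffices whenever $f$ is
not a polynomial.

For the integrands of \cite[Theorem 7]{Pan} much less is needed. A positive
proportion of $Q_N$ then has $|\hat f(\bsk)|\ge2^{-N-O(\sqrt N)}$, and
$|Q_N|\sim D_sN^{-1/4}\exp(\pi\sqrt{sN/3})$ for a constant $D_s$
\cite[Corollary 4]{PO2}. So $E\ge(1+\varepsilon)\lambda m^2/s$ suffices, where
$\lambda=3(\log2)^2/\pi^2$.

Some margin over the value $\lambda m^2/s$ stated in \cite[Corollary 3]{Pan} is
necessary. Take $f(x)=e^x$ and $E=\lceil\lambda m^2\rceil$. Then $|Q_E|=o(n)$ and
$a_{|Q_E|}(f)\le e2^{-E}$, so $2^EX_m\to0$ in probability by
Lemma~\ref{lem:rapid} and Theorem~\ref{thm:limit} below. Truncation lowers the
estimate by at least $2^{-E-2}$ unless row $E+1$ of $C_1$ vanishes. Hence
$\Pr(\hat\mu_{m,E}<\mu)\to1$.
\end{remark}

\section{Limiting distribution}\label{sec:limit}

The error has a limit law once its size is measured by its rank among the Walsh
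coefficients. We need the following fact, proved in Appendix~\ref{app:rapid}.

\begin{lemma}\label{lem:rapid}
If $f$ is a nonconstant Gevrey function and $0<\theta<1$, then
$a_{\lceil\theta i\rceil}(f)/a_i(f)\to\infty$ as $i\to\infty$.
\end{lemma}

The lemma implies that $Y_m$ is dominated by its largest term, as in Darling's
theorem on sums with slowly varying tails \cite{Dar}.

\begin{theorem}\label{thm:limit}
Under the assumptions of Theorem~\ref{thm:general}, for every $x>0$,
$$\lim_{m\to\infty}\Pr\big(X_m>a_{\lceil xn\rceil}(f)\big)
=\lim_{m\to\infty}\Pr\big(X_m<-a_{\lceil xn\rceil}(f)\big)=\frac{1-e^{-x}}2.$$
\end{theorem}
\begin{proof}
Write $a_i=a_i(f)$. By Theorem~\ref{thm:general} we may replace $X_m$ by $Y_m$,
which after relabeling is $\sum_{i\ge1}Z'_iS'_ia_i$. Let $I_1<I_2$ be the first
two indices with $Z'_i=1$. Then $(I_1,I_2-I_1)/n$ converges in distribution to a
pair of independent standard exponential variables. So $a_{I_2}/a_{I_1}\to0$ in
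probability by Lemma~\ref{lem:rapid}.

That lemma also gives $a_{2i}\le a_i/2$, and hence $\sum_{j>i}a_j^2\le2ia_i^2$, for
large $i$. Given $I_1$ and a large $I_2$, the second moment of
$Y_m-S'_{I_1}a_{I_1}$ is thus at most $(1+2I_2/n)a_{I_2}^2$. It follows that
$Y_m/(S'_{I_1}a_{I_1})\to1$ in probability.

For fixed $\theta<1$, the ratio $a_i/a_{\lceil xn\rceil}$ tends to infinity
uniformly over $i\le\theta xn$, and to zero uniformly over $i\ge xn/\theta$.
Letting $\theta\uparrow1$, both probabilities converge to
$\frac12\lim\Pr(I_1\le xn)=(1-e^{-x})/2$.
\end{proof}

\section{Failure beyond Gevrey integrands}\label{sec:fail}

Let $(\cm_i)_{i\ge0}$ be a positive log-convex sequence, meaning that
$\cm_i/\cm_{i-1}$ is nondecreasing. Consider the integrands with
\begin{equation}\label{eqn:class}
\|f^{\bsnu}\|_\infty\le\cm_{|\bsnu|}\quad\text{for every }\bsnu.
\end{equation}

\begin{theorem}\label{thm:fail}
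Let the schemes have marginal order at most $d$ and $R_{m,1}=o(m)$. The limit
\eqref{eqn:pan} holds for every $f\in C^\infty([0,1]^s)$ satisfying
\eqref{eqn:class} if and only if
\begin{equation}\label{eqn:threshold}
\limsup_{i\to\infty}\frac{\log\cm_i}{i\log i}<\infty.
\end{equation}
If \eqref{eqn:threshold} fails, some such $f$ has $\Pr(\hmu<\mu)\to1$ along a
subsequence. Along it, the coverage of every quantile interval with a fixed number
of replicates tends to zero.
\end{theorem}
\begin{proof}
Under \eqref{eqn:threshold}, the bound \eqref{eqn:class} implies
\eqref{eqn:gevrey}. Then \eqref{eqn:pan} is trivial for constant $f$ and follows
from Theorem~\ref{thm:general} otherwise.

Suppose that \eqref{eqn:threshold} fails. By a gliding hump argument we construct
$$f(\bsx)=\sum_{h\ge1}\delta_hx_1^{n_h^2},$$
with $\delta_h>0$ and increasing powers of two $n_h$, such that
\begin{enumerate}
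\item[(i)] $\delta_h\le\delta_{h-1}/(16n_{h-1}^2)$ for $h\ge2$;
\item[(ii)] at sample size $n_h$, the sum of the first $h$ terms has error at most
$-\delta_h/(4n_h^2)$ with probability at least $1-1/h$;
\item[(iii)] $\delta_hn_h^{2i}\le2^{-h}\cm_i$ for all $i\ge0$.
\end{enumerate}
By (iii), $f$ is smooth and satisfies \eqref{eqn:class}. By (i), the sum of the
terms after the $h$-th takes values in $[0,\delta_h/(8n_h^2)]$. So (ii) gives
$\Pr(\hmu<\mu)\ge1-1/h$ when $n=n_h$, as required.

Let the first $h-1$ terms be given, with sum $p(x_1)$ of degree at most $q$, where
$q\ge1$. For a large power of two $n$, put $H=\lfloor n^{1/(4q)}\rfloor$ and
$\delta=2^{-H/2}$. We show that $(\delta_h,n_h)=(\delta,n)$ works for infinitely
many $n$. Condition (i) holds for all large $n$.

By Lemma~\ref{lem:walsh} with $\ell_0=0$, we have
$|\hat p(\bsk)|\le C_p2^{-\|\bsk\|_1}$, and $\hat p(\bsk)=0$ unless $\bsk$ has at
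most $q$ elements, all in the first coordinate. At most $(H+1)^q=O(n^{1/4})$ such
indices have no level above $H$. For large $n$, each nonzero one has
$\Pr(Z(\bsk)=1)\le n^{-1/2}$. So with probability $1-O(n^{-1/4})$, the error for
$p$ is $O(2^{-H})=o(\delta/n^2)$.

With probability at least $1-n^{-1/2}$, all $n$ points have first coordinate at most
$1-n^{-3/2}$. The error for $x_1^{n^2}$ is then at most
$e^{-\sqrt n}-1/(n^2+1)\le-1/(2n^2)$. Hence (ii) holds for all large $n$.

Finally, log-convexity gives $\cm_k/\cm_{k-1}\ge(\cm_k/\cm_0)^{1/k}$, and this
exceeds $4k^{16q}$ for infinitely many $k$. In particular $\min_i\cm_i>0$. For such
$k$, let $n$ be the power of two in $[k^{8q},2k^{8q})$. Then $n^{2i}/\cm_i$ is
nonincreasing for $i\ge k$, so
$$\delta\sup_i\frac{n^{2i}}{\cm_i}
\le\frac{2^{-H/2}\exp(2n^{1/(8q)}\log n)}{\min_i\cm_i}.$$
The right side tends to zero, which gives (iii).
\end{proof}

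\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:general} and~\ref{thm:fail} determine which log-convex derivative
bounds guarantee valid quantile intervals. For example, the bound
$\cm_i=(i!)^\beta$ does so for every $\beta$, while $\cm_i=\exp(i^{1+\varepsilon})$
does so for no $\varepsilon>0$. A positive result for finitely differentiable
integrands must therefore use more than the size of the derivatives.

We have not found the best exponent. The constant $c$ produced by our proof is very
small and depends on $s$, whereas Remark~\ref{rmk:lower} shows only that $c\le2$ in
Theorem~\ref{thm:finite}. Our bounds thus describe the form of the convergence, but
they do not certify coverage at practical sample sizes. It is open whether the
exponent can be taken independent of $s$.

\appendix

\section{Proof of Lemma~\ref{lem:slice}}\label{app:slice}

Put $\Lambda=\sqrt N/\rho$. By \eqref{eqn:01}, $\Lambda\ge(2s)^{-1/2}$, so
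$$140\le A\Lambda\le W/\rho\le2A\Lambda.$$

\textbf{Part (a).} A pattern in $\Sigma$ with fewer than $\rho/4$ high elements is
determined by its elements of level at most $W$ and by its high elements. The former
can be chosen in at most $(esW/\rho)^\rho\le(2esA\Lambda)^\rho$ ways. By
Lemma~\ref{lem:count}, the latter can be chosen in at most
$(16e^2s\Lambda^2)^{\rho/4}$ ways. So there are at most $(C'\Lambda^{3/2})^\rho$ such
patterns, with $C'$ depending on $s$ and $A$.

Every pattern of type $\bsnu$ with no level above $N/\rho$ lies in $\Sigma$. For
$\Lambda\ge1$ this gives
$$|\Sigma|\ge\prod_j\binom{\lfloor N/\rho\rfloor}{\nu_j}\ge(\Lambda^2/2)^\rho.$$
It suffices to choose $\Lambda_A\ge1$ so that $C'\Lambda^{3/2}\le(\Lambda^2/2)^{7/8}$
for $\Lambda\ge\Lambda_A$.

\textbf{Part (b).} Set
$$B=\lceil16sA\Lambda_A\rceil,\qquad\eta=\frac{(4esA\Lambda_A)^{-B}}{16e},\qquad
c_1=\frac{\eta}{12\sqrt s\,\Lambda_A},$$
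and note that $\eta\le1/(4sB)$. If $\Lambda\ge\Lambda_A$, the claim follows from (a).
Suppose that $\Lambda<\Lambda_A$. Then $\log|\Sigma|\le2\sqrt s\,\Lambda_A\rho$ by
Lemma~\ref{lem:count}, so it is enough to bound the number of atypical patterns by
$3e^{-\eta\rho}|\Sigma^\downarrow|$. This is trivial if $\eta\rho<1$. Otherwise let
$t=\lceil\eta\rho\rceil\le2\eta\rho$, so that $Bt\le\rho/(2s)$.

Fix $j$ with $\nu_j\ge\rho/s$. An atypical $\tau$ has at least $\rho/(2s)$ elements
in coordinate $j$ with level in $[\rho/(4s),W]$. Delete $Bt$ of them, and insert $t$
new elements in coordinate $j$ with levels in $(W,2W]$, where at least $W/2$ levels
are vacant. Since $B\rho/(4s)\ge2W$, the result lies in $\Sigma^\downarrow$. The
number of ways to do this is at least
$$\Big(\frac{\rho}{2sBt}\Big)^{Bt}\Big(\frac W{2t}\Big)^t.$$
A result has at most $2t$ high elements. Given the result, there are thus at most
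$4^t$ possible inserted sets and at most $(eW/(Bt))^{Bt}$ possible deleted sets. By
double counting, the number of atypical patterns divided by $|\Sigma^\downarrow|$ is
at most
$$\Big[\Big(\frac{2esW}\rho\Big)^B\frac{8t}W\Big]^t
\le\big[16\eta(4esA\Lambda_A)^B\big]^t=e^{-t}\le e^{-\eta\rho}.$$

\textbf{Part (c).} Let $\theta=\rho/(W-\rho)\le2^{-6}$. We first show that a given
set of $t$ high elements is contained in at most $\theta^t|\Sigma|$ members of
$\Sigma$. In such a member, move these elements one at a time to vacant levels not
exceeding $W$ in the same coordinate. This can be done in at least $(W-\rho)^t$ ways,
and the result is in $\Sigma$. The original pattern and the moves are determined by
the result and the list of its $t$ new elements. There are at most $\rho^t$ such
lists, which proves the assertion.

Now let $\tau_1\oplus\dots\oplus\tau_4=\emptyset$, where $\tau_1$ has $b\ge\eta\rho$
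high elements. One of $\tau_2,\tau_3,\tau_4$ contains at least $b/3$ of them. Given
$\tau_1$, that pattern can be chosen in at most
$2^b\theta^{b/3}|\Sigma|\le\theta^{\eta\rho/6}|\Sigma|$ ways. So there are at most
$3\theta^{\eta\rho/6}|\Sigma|^3$ quadruples. Finally
$1/\theta\ge A\Lambda/2\ge e\sqrt s\,\Lambda$, so Lemma~\ref{lem:count} gives
$|\Sigma|\le\theta^{-2\rho}$. Hence
$\theta^{\eta\rho/6}\le|\Sigma|^{-\eta/12}\le|\Sigma|^{-c_1}$. \qed

\section{Proof of Lemma~\ref{lem:rapid}}\label{app:rapid}

We first bound the proportion of a slice whose norm is well below $N$.

\begin{lemma}\label{lem:slack}
Let $\Sigma=\Sigma(\bsnu,N)$ be nonempty with $\rho=|\bsnu|\ge1$, and let
$0<\varepsilon\le1$. The proportion of $\tau\in\Sigma$ with
$\|\tau\|_1\le(1-\varepsilon)N$ is at most
$(1+\rho^2/(2sN))^{-\lfloor\varepsilon N/\rho\rfloor}$.
\end{lemma}
\begin{proof}
Let $P(y)=|\Sigma(\bsnu,y)|$. In coordinate $j$, list the levels of a pattern as
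$\ell_1>\dots>\ell_{\nu_j}>\ell_{\nu_j+1}=0$, and let $g_{j,i}=\ell_i-\ell_{i+1}$.
This identifies the patterns of type $\bsnu$ with the vectors $g\in\natu^\rho$, and
the norm $\|\tau\|_1$ becomes $\sum_{j,i}i\,g_{j,i}$.

Let $y\le N-\rho$. For $g$ of norm at most $y$ and an index $(j,i)$, increase
$g_{j,i}$ until the norm first exceeds $y$, and give this move weight $i$. The new
norm lies in $(y,y+\rho]$. The total weight leaving $g$ is
$\sum_j\nu_j(\nu_j+1)/2\ge\rho^2/(2s)$. The total weight arriving at any $g'$ is at
most $\sum i\,g'_{j,i}\le N$. Hence $P(y+\rho)\ge(1+\rho^2/(2sN))P(y)$. Iterate this
$\lfloor\varepsilon N/\rho\rfloor$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rapid}]
We use the notation of Section~\ref{sec:main} with $d=0$. Fix $B\ge2$ and $A'\ge A$.
For large $i$, define $m$ by $n\le i<2n$. Take $p\in\cp_q$ as in \eqref{eqn:cone},
which Lemma~\ref{lem:gevrey} allows for any fixed exponent $c>0$. We choose $c$
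below. Let $|K|=i$. Then $T=a_i(p)>a_i(f)/2>\|f-p\|_2$. We claim that
\begin{equation}\label{eqn:shell}
|\{\bsk\in K\mid|\hat p(\bsk)|\le BT\}|\le\Big(\frac{260}{\eta A'^2}+o(1)\Big)|K|.
\end{equation}
Taking $A'$ with $260/(\eta A'^2)<1-\theta$ then gives
$a_{\lceil\theta i\rceil}(p)>BT$ for large $i$. Thus
$a_{\lceil\theta i\rceil}(f)>(B-1)T>(B-1)a_i(f)/2$, and the lemma follows because $B$
is arbitrary.

For $\tau$ in a large slice, call $(j,\ell)\in\tau$ \emph{marked} if $\ell>W$ and
$\ell^2\ge A'^2(N-\|\tau\|_1)$. We check that most patterns have at least $\eta\rho$
marked elements. If $\sqrt N\ge\Lambda_{A'}\rho$, note that every element of level
above $\lceil A'\sqrt N\rceil$ is marked. Lemma~\ref{lem:slice}(a) with $A'$ in place
of $A$ shows that at most a proportion $n^{-1/16}$ of the slice has fewer than
$\rho/4$ of them.

If $\sqrt N<\Lambda_{A'}\rho$, apply Lemma~\ref{lem:slack} with
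$\varepsilon=(A/A')^2$. By \eqref{eqn:01} and \eqref{eqn:W}, $N/\rho\ge m/(9s)$. So
outside a proportion $O(n^{-c'})$ of the slice, every high element is marked. Here
$c'\in(0,1/16]$ and the implied constant depend only on $s$ and $A'$.

By Lemma~\ref{lem:double}, all but $|K_0|+O(G^2n^{-c'}|K|)$ of the indices
$[\bsu,\tau]\in K$ therefore have $\tau$ in a large slice with at least $\eta\rho$
marked elements. By \eqref{eqn:bad}, the exceptions number $o(|K|)$ if $c$ is small
enough in terms of $s$ and $A'$.

Next fix an active line $(\bsu,\sigma,j)$. We count the levels $\ell$ such that
$\bsk_\ell\in K$, $|\hat p(\bsk_\ell)|\le BT$, and $(j,\ell)$ is marked in
$\sigma\cup\{(j,\ell)\}$. If there are any, let $\ell_1\le\ell^*$ be the least. Then
$N-\|\sigma\|_1\le\ell_1^2/A'^2+\ell_1$, and Lemma~\ref{lem:line}(a) gives
$h(\ell_1-3)\le2\ell^*/A'^2+2$. Each drop of $h(\cdot)$ makes at most six integers
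unstable, so at most $12\ell^*/A'^2+12$ of the counted levels are unstable. The stable
ones have $7T/9\le\Psi(\ell)\le7BT/5$ by Lemma~\ref{lem:line}(b), so there are at most
$\log_2B+2$ of them. Since $\ell^*\ge8m$, the count is at most $13\ell^*/A'^2$ for
large $m$.

Sum these counts over the active lines with weights $1/\rho$. By \eqref{eqn:mass},
the total is at most $260|K|/A'^2$. Each nonexceptional $\bsk\in K$ with
$|\hat p(\bsk)|\le BT$ contributes at least $\eta$ to it. This proves
\eqref{eqn:shell}.
\end{proof}

\end{document}
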